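\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\bra}{\langle|}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Higher-order free cumulants at arbitrary $\beta$]{Functional relations for higher-order free cumulants at arbitrary $\beta$ and in several variables}
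\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot, Charbonnier, Garcia-Failde, Leid and Shadrin related the generating series of moments and of free cumulants of one unitarily invariant random matrix, to all orders of the topological expansion. We remove the restriction to unitary symmetry and the restriction to one matrix. For every $\beta>0$, every genus and every order, we express the moment series as a finite sum over chord diagrams, weighted by divided differences of the cumulant series. The inverse relation is a sum over the same diagrams. For $\beta=1,2,4$ we also obtain all joint moments of several matrices, as series in non-commuting variables. The proof rests on a Tutte equation which reproduces the Lax operator of Jack symmetric functions. As applications we show that rationally weighted double $b$-Hurwitz numbers have rational generating series, and we compute the $1/N^2$ correction to the spectrum of a deformed GOE matrix.
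\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moments $\varphi(a^k)$ and the free cumulants $\kappa_k(a)$ of a non-commutative random variable determine each other through the $R$-transform of Voiculescu \cite{Voi}: the two series
\begin{equation}\label{Rtr}
W_{0,1}(x)=\frac1x+\sum_{k\geq1}\frac{\varphi(a^k)}{x^{k+1}}\,,\qquad X_{0,1}(w)=\frac1w+\sum_{k\geq1}\kappa_k(a)\,w^{k-1}
\end{equation}
are inverse to each other. For a large random matrix, they are the first members of two families $W_{g,n}$ and $X_{g,n}$, where the order $n$ is the number of traces and the genus $g$ labels the terms of the $1/N$ expansion. The relation in type $(0,2)$ was found by Collins, Mingo, \'Sniady and Speicher \cite{CMSS}. Borot, Charbonnier, Garcia-Failde, Leid and Shadrin \cite{BCGLS}, building on \cite{BDKS}, obtained it for all $(g,n)$. Their formula was then simplified in \cite{Hock,ABDKS}, identified in \cite{ABDKS} with the $x$--$y$ swap of topological recursion, and studied combinatorially in \cite{Lio}.

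These relations concern a single variable and unitary symmetry, that is, Dyson index $\beta=2$. The all-genus formula comes from free fermions, which are lost when Schur functions are deformed to Jack functions. For general $\beta$, free cumulants are read from the logarithm of the Bessel generating function \cite{BCG}, and types $(0,1)$ and $(0,2)$ are treated in \cite{CX} and \cite{Xu}. For real matrices, freeness was developed in type $(0,2)$ in \cite{Red} and in type $(\frac12,1)$ in \cite{CM}. For several variables, \eqref{Rtr} has a classical analogue in non-commuting indeterminates \cite[Lecture 16]{NiS}. We are not aware of functional relations for general $(g,n)$ in either direction. This article provides both. The first result has the following shape (Theorems~\ref{main} and~\ref{dual}).

\begin{theorem}\label{intro}
Let $\beta>0$ and $\bb=\sqrt{2/\beta}-\sqrt{\beta/2}$, and put $x_i=X_{0,1}(w_i)$. For all $g\in\frac12\mathbb{Z}_{\geq0}$ and $n\geq1$ with $(g,n)\neq(0,1)$,
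\[
W_{g,n}(x_1,\dots,x_n)\prod_{i=1}^n\Big(-\frac{\dd x_i}{\dd w_i}\Big)=\sum_{\Gamma\in\mathcal{D}_{g,n}}\frac{\bb^{\nu_0(\Gamma)}}{2^{\nu_+(\Gamma)}}\prod_{\text{chords }\{i,j\}}\Big(-\frac{w_i-w_j}{x_i-x_j}\Big)\prod_{\text{cells }C}X_{h_C,k_C}[w_C]\,,
\]
where:
\begin{itemize}
\item $\mathcal{D}_{g,n}$ is a finite set of diagrams with $n$ backbones and at most $6g-6+4n$ possibly twisted chords, whose faces are grouped into cells (Definition~\ref{stuffed}).
\item $\nu_0$ and $\nu_+$ count the chords whose removal, from left to right, preserves or increases the number of faces.
\item $X_{h,k}[w_C]$ is a divided difference of the cumulant series $X_{h,k}$, with the convention that $X_{1/2,1}(w)$ includes the term $-\bb/w$.
\end{itemize}
The inverse relation is obtained by exchanging $(W,x)$ with $(X,w)$ and replacing $\bb^{\nu_0}$ with $(-\bb)^{\nu_0}$.
\end{theorem}

The second result (Theorem~\ref{multi}) says that for $\beta=1,2,4$ the same diagrams compute the joint moments of any number of variables. The weights are then non-commutative series, multiplied along the backbones. For $\beta=2$ this turns the whole moment-cumulant relation of a surfaced probability space \cite{BCGLS} into functional relations.

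For one variable and $\beta=2$, Theorem~\ref{intro} computes the same series as the formulae of \cite{BCGLS,Hock,ABDKS}, which have fewer terms. We do not know such a resummation for $\beta\neq2$ and general $g$, and we make no claim about compatibility with refined topological recursion.

Several ingredients come from earlier work. Our only input on Jack functions, beyond their orthogonality, is an equation of Chapuy and Do\l\k{e}ga \cite{CD}, which involves the Lax operator of Nazarov and Sklyanin \cite{NaS}. Measuring non-orientability by successive edge deletions is an idea from \cite{LC,CD}. Weights made of divided differences are those of the orientable generalised Kontsevich graphs of \cite{BCEG,BCGF}, and cells come from stuffed maps \cite{Bor}. The shape of the answer was suggested by the duality and replica arguments of \cite{BH,Des}, which the proofs do not use.

Section~\ref{S2} sets up the deformed master relation. Section~\ref{S3} states the one-variable formulae and their consequences, and Section~\ref{S4} proves them. Several variables are treated in Section~\ref{S5}, and an example in Section~\ref{S6}.

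\section{The deformed master relation}\label{S2}

\subsection{Fock space and Jack functions}

Fix $\beta>0$, and set $\theta=\beta/2$ and $\bb=\theta^{-1/2}-\theta^{1/2}$. Let $\mathcal{F}=\C(\!(\hbar)\!)[\![p_1,p_2,\dots]\!]$, graded by $\deg p_k=k$. We write $\J_k=k\partial_{p_k}$, and $\bra$ for evaluation at $p=0$. Let $J_\lambda\in\mathcal{F}$ be the Jack function of parameter $1/\theta$, in which the $k$-th power sum is replaced with $\theta^{-1/2}p_k$. The $J_\lambda$ are orthogonal for the bilinear form that makes $p_k$ and $\J_k$ adjoint. For a power series $G$ with $G(0)=1$, define
\[
\D_G\,J_\lambda=\prod_{(i,j)\in\lambda}G\big(\hbar\,\theta^{-1/2}(j-1)-\hbar\,\theta^{1/2}(i-1)\big)\,J_\lambda\,.
\]
We write $\D$ for the case $G(v)=1+v$. At $\beta=2$ this is the operator of \cite{BCGLS}. Note that $\bra\,\D_G=\bra$.

On $\mathcal{F}[\![z]\!]$, let $\pi$ be evaluation at $z=0$, let $S=z^{-1}(1-\pi)$, and let
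\begin{equation}\label{Lax}
\Lambda=\sum_{k\geq1}z^k\J_k+\sum_{k\geq1}p_kS^k+\bb\,z\partial_z\,.
\end{equation}
This operator preserves the degree if $\deg z=1$.

\begin{lemma}[Chapuy--Do\l\k{e}ga]\label{conj}
For $k\geq1$ we have $\D_G^{-1}\J_k\D_G=\pi\big(G(\hbar\Lambda)S\big)^k\Lambda$ on $\mathcal{F}$.
\end{lemma}

\begin{proof}
Let $\tau=\D_G\exp(\sum_kp_kq_k/k)$. For polynomial $G$, the decomposition equations of \cite[Sections 3 and 5]{CD} state that
\[
k\partial_{q_k}\tau=\Theta\big(z\,G(\hbar\Lambda)\big)^k\tau\,,\qquad\text{where }\ \Theta(z^j\Phi)=p_j\Phi\ \text{ for }j\geq1,\ \Phi\in\mathcal{F}\,.
\]
(In their notation $1+b=1/\theta$, $y_j=z^j$ and $\Lambda_Y=\theta^{-1/2}\Lambda$, and their $p_k,q_k$ are ours times $\theta^{-1/2}$.) Modulo a power of $\hbar$ any $G$ may be replaced with a polynomial, so the equations hold for all $G$. Extracting coefficients in $q$, and noting that $\Theta$ agrees with $\pi\Lambda$, we get $\D_G\,p_k\D_G^{-1}=\pi\Lambda(zG(\hbar\Lambda))^k$ on $\mathcal{F}$. Extend the bilinear form by making the $z^j$ orthonormal. Then $\Lambda$ and $\D_G$ are self-adjoint, $z$ is adjoint to $S$, and $\pi$ is adjoint to the inclusion of $\mathcal{F}$. Taking adjoints gives the claim.
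\end{proof}

\subsection{Topological partition functions}\label{S22}

Following \cite{BCGLS}, a \emph{topological partition function} is an element of $\mathcal{F}$ of the form
\begin{equation}\label{top}
Z=\exp\bigg(\sum_{g\in\frac12\mathbb{Z}_{\geq0}}\sum_{n\geq1}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\dots,k_n\geq1}F_{g;k_1,\dots,k_n}\prod_{i=1}^n\frac{p_{k_i}}{k_i}\bigg)
\end{equation}
with symmetric complex coefficients. The \emph{master relation} is $Z=\D Z^\vee$. The coefficients $F$ of $Z$ are then called moments, and the coefficients $F^\vee$ of $Z^\vee$ free cumulants.

The terminology comes from the following situation. Let $a=(a_1,\dots,a_N)$ be a random vector with finite moments, and let $B$ be the multivariate Bessel function of parameter $\theta$. For $\beta=1,2,4$, $B(a,y)$ is the average of $\exp\Tr(\mathrm{diag}(a)\,U\mathrm{diag}(y)U^{*})$ over $O(N)$, $U(N)$ or $Sp(N)$. Put $\hbar=\theta^{-1/2}N^{-1}$ and $p_k=\theta^{1/2}\sum_jy_j^k$. By the Cauchy identity and the Jack expansion of $B$ \cite{OO}, the series
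\[
Z_N=\mathbb{E}\prod_{i,j}(1-a_iy_j)^{-\theta}\,,\qquad Z_N^\vee=\mathbb{E}\,B(a,\theta Ny)
\]
satisfy $Z_N=\D Z^\vee_N$ in degrees at most $N$. Their large $N$ expansions, when they exist, thus satisfy the master relation. The form \eqref{top} means that the $n$-th joint cumulant of the variables $\theta^{1/2}\sum_ia_i^{k}$ has the expansion $\sum_g\hbar^{2g-2+n}F_{g;k_1,\dots,k_n}$. For $\beta=1,2,4$, $Z_N^\vee$ is the Laplace transform of the invariant matrix with spectrum $a$, so the $F^\vee$ are additive under independent sums.

\section{The functional relations}\label{S3}

\subsection{Generating series and divided differences}

We use the series
\begin{align*}
W_{g,n}(x_1,\dots,x_n)&=\delta_{n,1}\frac{\delta_{g,0}}{x_1}+\sum_{k_1,\dots,k_n\geq1}F_{g;k_1,\dots,k_n}\prod_{i=1}^nx_i^{-k_i-1}\,,\\
X_{g,n}(w_1,\dots,w_n)&=\delta_{n,1}\frac{\delta_{g,0}-\bb\,\delta_{g,1/2}}{w_1}+\sum_{k_1,\dots,k_n\geq1}F^\vee_{g;k_1,\dots,k_n}\prod_{i=1}^nw_i^{k_i-1}\,,
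\end{align*}
and abbreviate $x(w)=X_{0,1}(w)$. The divided difference
\[
\psi[t_1,\dots,t_d]=\sum_{r=1}^d\frac{\psi(t_r)}{\prod_{l\neq r}(t_r-t_l)}
\]
is symmetric and extends to coinciding arguments. We shall need the two standard rules
\begin{equation}\label{rules}
(\chi\psi)[t_1,\dots,t_d]=\sum_{r=1}^d\chi[t_1,\dots,t_r]\,\psi[t_r,\dots,t_d]\,,\qquad \psi'[t_1,\dots,t_d]=\sum_{r=1}^d\psi[t_1,\dots,t_d,t_r]\,.
\end{equation}

\subsection{Main formulae}

\begin{definition}[Diagrams]\label{diag}
Place $n$ rectangles, the \emph{backbones}, in a row, and label them $1,\dots,n$ from left to right. A \emph{diagram} $\Gamma$ is obtained by attaching finitely many bands, the \emph{chords}, by their two ends to the upper sides of the backbones. Each chord is either untwisted or has a half-twist. Thus $\Gamma$ consists of a number $d_i\geq0$ of ordered ends on each backbone, a perfect matching of all the ends, and a choice of twist for each pair. The number of chords is denoted $|\Gamma|$.

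The ends cut the upper side of backbone $i$ into $d_i+1$ \emph{intervals}, which carry the label $i$. The \emph{faces} are the boundary components of $\Gamma$, and the \emph{degree} of a face is the number of intervals on it. The last and first intervals of a backbone follow each other on a face, which passes underneath.
\end{definition}

Remove the chords one by one, always choosing the chord with the leftmost remaining end. Each step changes the number of faces by $-1$, $0$ or $+1$. Let $\nu_0$ and $\nu_+$ be the numbers of steps of the last two kinds, and set
\[
\rho(\Gamma)=\bb^{\nu_0}\,2^{-\nu_+}\,.
\]
There are $n$ faces at the end. Hence, if $\Gamma$ has $\mathsf{f}$ faces,
\begin{equation}\label{euler}
\nu_0+2\nu_+=n+|\Gamma|-\mathsf{f}\,.
\end{equation}

\begin{definition}[Stuffed diagrams]\label{stuffed}
A \emph{stuffed diagram} is a diagram with a partition of its faces into \emph{cells}, each cell $C$ having a genus $h_C\in\frac12\mathbb{Z}_{\geq0}$. Let $k_C$ be the number of faces in $C$. We require that whenever $(h_C,k_C)=(0,1)$, the face of $C$ has degree at least $3$. A stuffed diagram is \emph{connected} if chords and cells together connect all the backbones. Its genus $g$ is then defined by
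\begin{equation}\label{genus}
2g-2+n=|\Gamma|+\sum_C(2h_C-2+k_C)\,.
\end{equation}
We let $\mathcal{D}_{g,n}$ be the set of connected stuffed diagrams of genus $g$ on $n$ backbones.
\end{definition}

\begin{lemma}\label{finite}
A connected stuffed diagram satisfies $|\Gamma|\leq6g-6+4n$ and $\nu_0+2\sum_Ch_C\leq2g$. In particular $g\geq 0$, each $\mathcal{D}_{g,n}$ is finite, and $\mathcal{D}_{0,1}$ is empty.
\end{lemma}

\begin{proof}
The degrees of the faces add up to $2|\Gamma|+n$. So at most $(2|\Gamma|+n)/3$ cells have type $(0,1)$, and only these contribute negatively to \eqref{genus}. This gives the first bound. By \eqref{euler}, we can rewrite \eqref{genus} as
\begin{equation}\label{genus2}
2g-2+2n=\nu_0+2\nu_++\sum_C(2h_C-2+2k_C)\,.
\end{equation}
A removal that disconnects a component increases the number of faces. Connectedness therefore forces $\nu_++\sum_C(k_C-1)\geq n-1$, which gives the second bound.
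\end{proof}

For a face $f$, let $w_f$ list the variable $w_i$ once for each interval of $f$ with label $i$. For a cell $C=\{f_1,\dots,f_k\}$, let $X_{h,k}[w_C]$ be obtained from $X_{h,k}$ by taking the divided difference at $w_{f_l}$ in the $l$-th variable, for each $l$. Define $W_{h,k}[x_C]$ in the same way. A chord joining backbones $i$ and $j$, possibly equal, is written $\{i,j\}$. With $x_i=x(w_i)$, its weight is
\[
E_{ij}=-\frac1{x[w_i,w_j]}\,,\qquad\text{that is,}\qquad E_{ij}=-\frac{w_i-w_j}{x_i-x_j}\quad(i\neq j)\,,\qquad E_{ii}=-\frac1{x'(w_i)}\,.
\]

\begin{theorem}\label{main}
Let $Z^\vee$ be a topological partition function. Then so is $Z=\D Z^\vee$. Under the substitution $x_i=x(w_i)$ we have $W_{0,1}(x_1)=w_1$ and, for $(g,n)\neq(0,1)$,
\begin{equation}\label{maineq}
W_{g,n}(x_1,\dots,x_n)=\prod_{i=1}^nE_{ii}\sum_{\Gamma\in\mathcal{D}_{g,n}}\rho(\Gamma)\prod_{\text{chords }\{i,j\}}E_{ij}\prod_{\text{cells }C}X_{h_C,k_C}[w_C]\,.
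\end{equation}
\end{theorem}

\begin{theorem}\label{dual}
Let $Z$ be a topological partition function. Then so is $Z^\vee=\D^{-1}Z$. Under the same substitution we have, for $(g,n)\neq(0,1)$,
\begin{equation}\label{dualeq}
X_{g,n}(w_1,\dots,w_n)=\prod_{i=1}^nE_{ii}^{-1}\sum_{\Gamma\in\mathcal{D}_{g,n}}(-1)^{\nu_0}\rho(\Gamma)\prod_{\text{chords }\{i,j\}}E_{ij}^{-1}\prod_{\text{cells }C}W_{h_C,k_C}[x_C]\,.
\end{equation}
\end{theorem}

Every term belongs to $\C[\![w_1,\dots,w_n]\!][(w_1\cdots w_n)^{-1}]$. Both theorems are proved in Section~\ref{S4}.

\begin{remark}\label{special}
By \eqref{euler}, $\rho(\Gamma)=(\sqrt2)^{\mathsf{f}-|\Gamma|-n}$ for $\beta=1$ and $\rho(\Gamma)=(-\sqrt2)^{\mathsf{f}-|\Gamma|-n}$ for $\beta=4$, so the order of removal is then irrelevant. For $\beta=2$, the proof also shows that one may keep only the diagrams without twists and give them the weight $\rho=1$.
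\end{remark}

By Lemma~\ref{finite}, $\nu_0$ and all the $h_C$ vanish in genus $0$. The relations then do not involve $\beta$, and we obtain the following.

\begin{corollary}
The genus-zero tree formula \cite[Theorem 1.1]{BCGLS} holds unchanged for every $\beta>0$.
\end{corollary}

\subsection{Examples}

\subsubsection*{Type $(0,2)$}
The diagram without chords has one cell of type $(0,2)$. Two diagrams have one chord and one face, with labels $1,1,2,2$. Two diagrams have two chords and two faces, with labels $1,1,2$ and $1,2,2$. These last four have $\rho=\frac12$. Hence
\begin{align*}
W_{0,2}\,x'(w_1)x'(w_2)&=X_{0,2}-\frac{x[w_1,w_1,w_2,w_2]}{x[w_1,w_2]}+\frac{x[w_1,w_1,w_2]\,x[w_1,w_2,w_2]}{x[w_1,w_2]^2}\\
&=X_{0,2}-\partial_{w_1}\partial_{w_2}\ln x[w_1,w_2]\,,
\end{align*}
which is the relation of \cite{CMSS,Xu}.

\subsubsection*{Type $(\frac12,1)$}
There is either no chord and a cell of type $(\frac12,1)$, or one twisted chord and a face of degree $3$. Hence
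\begin{equation}\label{half}
W_{1/2,1}\,\dd x+X_{1/2,1}\,\dd w=\frac{\bb}2\,\dd\ln x'(w)\,.
\end{equation}
This is the order studied in \cite{CM} for real matrices and in \cite{AGP} for finite free cumulants.

\subsubsection*{Type $(1,1)$}
Put $Y=X_{1/2,1}$. The sum, which we evaluate in Section~\ref{S44}, is
\begin{equation}\label{oneone}
W_{1,1}\,\dd x+X_{1,1}\,\dd w=\dd\bigg[\frac{X_{0,2}(w,w)+Y^2}{2x'}+\frac{\bb}2\Big(\frac Y{x'}\Big)'-\frac{(1+3\bb^2)\,x'''}{24\,x'^2}+\frac{(1+5\bb^2)\,x''^2}{24\,x'^3}\bigg].
\end{equation}
For instance, $x''''$ arises from the five diagrams with two chords and one face, whose weights $\frac12,\frac12,\bb^2,\bb^2,\bb^2$ add up to $1+3\bb^2$. For $\bb=0$ and $Y=0$ we recover the formula of \cite{BCGLS}.

\subsection{Analytic properties}

\begin{corollary}\label{mero}
Let $Z=\D Z^\vee$ be topological partition functions. Let $\Sigma$ be a connected Riemann surface with two meromorphic functions $x,w$, such that $x=X_{0,1}(w)$ near a simple zero $o$ of $w$. Then all the $W_{g,n}$ are expansions at $(o,\dots,o)$ of meromorphic functions on $\Sigma^n$ if and only if all the $X_{g,n}$ are.
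\end{corollary}

\begin{proof}
The finite sums \eqref{maineq} and \eqref{dualeq} involve field operations, the derivations $\dd/\dd w$ and $\dd/\dd x$, and restrictions to diagonals. The restrictions are well defined, because for $n\geq2$ the given functions are regular at $(o,\dots,o)$, which lies on every diagonal.
\end{proof}

The series $\D_G\exp(\sum_kq_kp_k/(k\hbar))$ generates the $G$-weighted double $b$-Hurwitz numbers of \cite{CD}. In the single case $q_k=\delta_{k,1}$, rationality is proved in \cite{CDO} for four weights $G$, by a method which, as noted there, extends to other rational weights. We obtain it for double numbers.

\begin{corollary}
Let $G$ and $y(z)=\sum_{k\geq1}q_kz^k$ be rational, with $G(0)=1$, and put $\xi(z)=z/G(y(z))$. Then $\D_G\exp(\sum_kq_kp_k/(k\hbar))$ is a topological partition function, and all its series $\sum_{k_1,\dots,k_n}F_{g;k_1,\dots,k_n}\prod_i\xi(z_i)^{k_i}$ are rational in $z_1,\dots,z_n$. The series of type $(0,1)$ is $y(z_1)$.
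\end{corollary}

\begin{proof}
This is clear for $G=1$, so it suffices to multiply $G(v)$ by $(1+cv)^{\pm1}$ with $c\neq0$. This applies $\D^{\pm1}$ with $c\hbar$ in place of $\hbar$. With respect to the parameter $c\hbar$, the coefficients of type $(g,n)$ are multiplied by $c^{2-2g-n}$, so $xw=1+cy$. For the sign $+$, apply Theorem~\ref{main} with $w=\xi$: the new variable is $1/x=\xi/(1+cy)$. For the sign $-$, apply Theorem~\ref{dual} with $1/x=\xi$: the new variable is $w=\xi\,(1+cy)$. In both cases $y$ is unchanged, and Corollary~\ref{mero} with $\Sigma=\mathbb{P}^1$ gives rationality.
\end{proof}

\section{Proof of the main results}\label{S4}

\subsection{Operator weights}

We prove the two theorems together, with $\eps=+1$ for Theorem~\ref{main} and $\eps=-1$ for Theorem~\ref{dual}. Put
\[
Z_+=Z^\vee,\quad Z_-=Z,\quad a_+=1-\hbar\bb,\quad a_-=1,\qquad \U_\eps(t)=\frac1t\Big(a_\eps+\hbar\sum_{k\geq1}t^{\eps k}\J_k\Big).
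\]
We are given the topological partition function $Z_\eps$, and we want to compute $Z_{-\eps}=\D^\eps Z_\eps$. The variable $t$ stands for $w$ if $\eps=1$ and for $x$ if $\eps=-1$. In both cases we set $z=t^\eps$. Let $U_{h,k}$ stand for $X_{h,k}$ or $W_{h,k}$ accordingly, and put
\[
y=U_{0,1}\,,\qquad y_i=y(t_i)\,,\qquad P_{ij}=-1/y[t_i,t_j]\,.
\]
The $y_i$ and $P_{ij}$ are units of $\mathcal{K}=\C[\![z_1,\dots,z_n]\!][(z_1\cdots z_n)^{-1}]$, and $y_i^{-\eps}=z_i+O(z_i^2)$.

For an operator $\mathsf{O}$, write $\hat{\mathsf{O}}=Z_\eps^{-1}\mathsf{O}Z_\eps$. Let $\cV_0=\C[\![\hbar,p_1,p_2,\dots]\!]$ and $\cV=\cV_0[\![z]\!]$. By \eqref{top}, the commuting operators $\hbar\hat\J_k$ preserve $\cV_0$ and are scalars modulo $\hbar$. Thus $\hat\U:=\hat\U_\eps$ equals $y(t)$ modulo $\hbar$. Likewise $1+\hbar\hat\Lambda$ equals $t\,y(t)=1+O(z)$ modulo $\hbar$, so it is invertible on $\cV$. Differentiating \eqref{top} gives
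\begin{equation}\label{wick}
\bra\,\hat\U(\tau_1)\cdots\hat\U(\tau_l)\,1=\sum_{\text{partitions of }\{1,\dots,l\}}\ \prod_{\text{blocks }C}\ \sum_{h}\hbar^{2h-2+2\#C}\,U_{h,\#C}(\tau_C)\,.
\end{equation}

To a diagram $\Gamma$ (without cells) and to a face $f$ we attach
\[
\varpi(\Gamma)=(\eps\hbar\bb)^{\nu_0}\Big(\frac{\hbar^2}2\Big)^{\nu_+}\prod_{\text{chords }\{i,j\}}P_{ij}\,,\qquad \U_f=\begin{cases}\hat\U[t_f]&\text{if }\deg f\geq3\,,\\(\hat\U-y)[t_f]&\text{if }\deg f\leq2\,.\end{cases}
\]
Consider now diagrams on the backbones $j,\dots,n$. The \emph{root face} $f_0$ is the face that contains the first interval $I_1$ of backbone $j$. We orient it so that it runs through $I_1$ from left to right, and list its intervals as $(I_1,\dots,I_d)$. Then $I_d$ is the last interval of backbone $j$. For $\Phi\in\cV_0$ and $\psi\in\cV+t\cV$, define the following sums over all such diagrams, connected or not:
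\[
\cA_j(\Phi)=\sum_\Gamma\varpi(\Gamma)\,\bra\prod_f\U_f\;\Phi\,,\qquad \cB_j(\psi)=\sum_\Gamma\varpi(\Gamma)\,\bra\prod_{f\neq f_0}\U_f\;\psi[t_{f_0}]\,.
\]
Divided differences are taken with respect to $t$. We also set $\cA_{n+1}=\bra$.

These sums converge in $\mathcal{K}[\![\hbar]\!]$. Indeed, $\U_f=O(\hbar)$ when $\deg f\leq2$, and a diagram on $n'$ backbones has at most $(2|\Gamma|+n')/3$ other faces. By \eqref{euler}, its term has order at least $|\Gamma|/3-1$ in $\hbar$. Moreover, divided differences of elements of $\cV$ have no poles in the $z_i$. Consequently,
\begin{equation}\label{bounded}
\text{at each order in $\hbar$, the poles of $\cB_j(\psi)$ in the $z_i$ have order bounded uniformly in $\psi\in\cV$.}
\end{equation}

\subsection{The Tutte equation}

Let $\tr$ be the linear map with $\tr(1)=0$ and $\tr(z^k)=\hbar p_k$ for $k\geq1$. For $\chi\in\C[\![z]\!]$ we have
\begin{equation}\label{comm}
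[\hat\U(t),\tr\chi]=\eps\hbar^2\,\partial_t\chi(t)\,,\qquad\bra\tr\chi=0\,.
\end{equation}
For $\psi\in t\cV$, the divided difference $\psi[t,t']$ is a power series in $z$ and $z'=t'^{\eps}$, and we put
\[
\T\psi=\hat\U(t)\psi+\eps\hbar\bb\,\partial_t\psi+\eps\tr_{t'}\psi[t,t']\,.
\]

\begin{lemma}[Key combinatorial identities]\label{tutte}
For $\Phi\in\cV_0$ and $\psi\in t\cV$:
\begin{itemize}
\item[(i)] $\cB_j(\Phi)=\cA_{j+1}(\Phi)$;
\item[(ii)] $\cB_j(t\Phi)=t_j\,\cA_{j+1}(\Phi)+P_{jj}\,\cA_j(\Phi)$;
\item[(iii)] $\cB_j(\T\psi)=y_j\,\cB_j(\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
The root face has degree $1$ exactly when backbone $j$ carries no chord. This gives (i) and the first term of (ii). It has degree $2$ exactly when an untwisted chord joins the first and the last end on backbone $j$. This chord is the first to be removed. Its removal erases the root face, keeps the labels of all other faces, and leaves an arbitrary diagram. This gives the second term of (ii). Higher divided differences of $t$ vanish.

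For (iii), let $\tau_1=t_j,\tau_2,\dots,\tau_d$ be the variables of $I_1,\dots,I_d$. By the first rule in \eqref{rules},
\begin{equation}\label{leib}
\big((\hat\U-y_j)\psi\big)[\tau_1,\dots,\tau_d]=\sum_{r=1}^d\U_{(I_1,\dots,I_r)}\,\psi[\tau_r,\dots,\tau_d]+y[\tau_1,\tau_2]\,\psi[\tau_2,\dots,\tau_d]\,.
\end{equation}
Here $\U_{(I_1,\dots,I_r)}$ is the weight that a face with these intervals would have, and the last term is absent if $d=1$. If $d\geq2$, the root face goes from $I_1$ to $I_2$ along the first chord, whose weight is $-1/y[\tau_1,\tau_2]$. Therefore
\[
\cB_j\big((\hat\U-y_j)\psi\big)=\Sigma_1-\Sigma_2\,,
\]
where $\Sigma_1$ comes from the sum over $r$ in \eqref{leib}. The sum $\Sigma_2$ is formed like $\cB_j(\psi)$, over the diagrams with $d\geq2$, except that the weight $P$ of the first chord and the first interval of the root face are left out.

We compute $\Sigma_2$ by removing the first chord. A diagram $\Gamma$ with $d\geq2$ is built in exactly one way from an arbitrary diagram $\Gamma'$, an interval $I$ of $\Gamma'$ and a choice of twist. Namely, one end of a new chord is placed in $I$, and the other at the far left of backbone $j$. This creates a new first interval $I_0$, which is the one left out. It also cuts $I$ into two halves $I^-,I^+$, named in the order in which the face of $\Gamma'$ meets them. From now on $f_0=(I_1,\dots,I_d)$ denotes the root face of $\Gamma'$, and the other faces are oriented arbitrarily. If $I$ is on $f_0$, the two twists give cases (a) and (b) below. Otherwise both give case (c).

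\smallskip
(a) \emph{$I=I_r$ and the chord splits $f_0$.} The root face of $\Gamma$ is $(I_0,I_r^+,\dots,I_d)$, and there is a new face $(I_1,\dots,I_r^-)$. Neither $\nu_0$ nor $\nu_+$ changes. These terms add up to $\Sigma_1$.

\smallskip
(b) \emph{$I=I_r$ and the chord does not split $f_0$.} The root face of $\Gamma$ is $(I_0,I_r^-,\dots,I_1,I_r^+,\dots,I_d)$, and $\nu_0$ increases by one. By the second rule in \eqref{rules}, the sum over $r$ gives
\[
\eps\hbar\bb\sum_{r=1}^d\psi[\tau_1,\dots,\tau_d,\tau_r]=\eps\hbar\bb\,(\partial_t\psi)[t_{f_0}]\,.
\]
These terms add up to $\cB_j(\eps\hbar\bb\,\partial_t\psi)$.

\smallskip
(c) \emph{$I$ lies on a face $f\neq f_0$.} The root face of $\Gamma$ leaves $I_0$, goes once around $f$ from one half of $I$ to the other, and continues with $I_1,\dots,I_d$. The two twists give the two directions around $f$, and $\nu_+$ increases by one. After summing over twists and over $I$ in $f$, the factor $\U_f\,\psi[t_{f_0}]$ of $\Gamma'$ is replaced with
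\[
\hbar^2\sum_{I\in f}\psi[t_{f_0},t_f,t_I]\,.
\]
By \eqref{rules}, this is the divided difference at $t_f$ of $t'\mapsto\hbar^2\partial_{t'}\psi[t_{f_0},t']$. On the other hand, in $\bra\prod_{f\neq f_0}\U_f\;\eps\tr_{t'}\psi[t_{f_0},t']$ we can move the trace to the left using \eqref{comm}. Its commutator with $\U_f$ produces exactly this replacement. So these terms add up to $\cB_j(\eps\tr_{t'}\psi[t,t'])$.

\smallskip
Thus $\Sigma_2=\Sigma_1+\cB_j((\T-\hat\U)\psi)$, which is (iii).
\end{proof}

If $\bb=0$, the lemma remains true with untwisted diagrams only and with $\hbar^2$ in place of $\hbar^2/2$. All intervals are then run from left to right, the untwisted chord gives case (a) rather than (b), and case (c) has one term instead of two equal ones. This justifies the last claim of Remark~\ref{special}.

\subsection{Proof of Theorems~\ref{main} and~\ref{dual}}\label{S43}

We first identify $\T$. If $\eps=1$, then $z^{l+1}[t,t']=\sum_{k=0}^lz^{l-k}z'^k$. If $\eps=-1$, then $z^l[t,t']=-\sum_{k=1}^lz^{l+1-k}z'^k$ and $\partial_t=-z^2\partial_z$. Comparing with \eqref{Lax}, we find for $\chi\in\cV$
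\begin{equation}\label{TL}
\T(z\chi)=(1+\hbar\hat\Lambda)\chi\quad\text{if }\eps=1\,,\qquad\T\chi=z(1+\hbar\hat\Lambda)\chi\quad\text{if }\eps=-1\,.
\end{equation}
In both cases, for $\Phi\in\cV_0$,
\begin{equation}\label{TL2}
\T(t\Phi)=(a_{-\eps}+\hbar\hat\Lambda)\Phi\,.
\end{equation}

Write $\chi=\pi\chi+zS\chi$. Parts (i) and (iii) of Lemma~\ref{tutte}, together with \eqref{TL}, give
\[
\cB_j(\chi)=\cA_{j+1}(\pi\chi)+y_j^{-\eps}\,\cB_j\big((1+\hbar\hat\Lambda)^\eps S\chi\big)\,.
\]
We iterate this identity. The remainder after $k$ steps is $y_j^{-\eps k}=O(z_j^k)$ times a value of $\cB_j$ on $\cV$. By \eqref{bounded} it tends to zero at each order in $\hbar$. Hence
\[
\cB_j(\chi)=\sum_{k\geq0}y_j^{-\eps k}\,\cA_{j+1}\Big(\pi\big((1+\hbar\hat\Lambda)^\eps S\big)^k\chi\Big)\,.
\]
Take $\chi=\hbar\hat\Lambda\Phi$, for which the term $k=0$ vanishes, and apply Lemma~\ref{conj} with $G(v)=(1+v)^\eps$. With \eqref{TL2} and Lemma~\ref{tutte}(i),(iii) we obtain
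\[
\cB_j(t\Phi)=\cA_{j+1}\big(Z_\eps^{-1}\D^{-\eps}\,\U_{-\eps}(y_j)\,\D^\eps Z_\eps\,\Phi\big)\,,
\]
where $\cA_{j+1}$ is applied to each coefficient of the series in $y_j$. By Lemma~\ref{tutte}(ii), this says
\[
P_{jj}\,\cA_j(\Phi)=\cA_{j+1}\big(Z_\eps^{-1}\D^{-\eps}\,(\U_{-\eps}(y_j)-t_j)\,\D^\eps Z_\eps\,\Phi\big)\,.
\]
Using it for $j=1,\dots,n$, starting from $\Phi=1$, we arrive at
\begin{equation}\label{disc}
\bra\prod_{j=1}^n\big(\U_{-\eps}(y_j)-t_j\big)\,Z_{-\eps}=\prod_{j=1}^nP_{jj}\;\cA_1(1)\,.
\end{equation}

Now expand $\cA_1(1)$ with \eqref{wick}. This groups the faces into cells with genera. The subtraction of $y$ in $\U_f$ deletes exactly the cells of type $(0,1)$ and degree at most $2$, so we get a sum over all stuffed diagrams. Their weights are multiplicative over connected components, because the order of removal inside a component does not depend on the other components. Since \eqref{disc} holds for every $n$, we may take connected parts on both sides:
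\begin{multline*}
\delta_{n,1}\Big(\frac{a_{-\eps}}{y_1}-t_1\Big)+\hbar^n\sum_{k_1,\dots,k_n\geq1}\prod_{j=1}^ny_j^{-\eps k_j-1}\;\bra\,\J_{k_1}\cdots\J_{k_n}\ln Z_{-\eps}\\
=\prod_{j=1}^nP_{jj}\sum_{g\in\frac12\mathbb{Z}_{\geq0}}\hbar^{2g-2+2n}\sum_{\Gamma\in\mathcal{D}_{g,n}}\eps^{\nu_0}\rho(\Gamma)\prod_{\text{chords }\{i,j\}}P_{ij}\prod_{C}U_{h_C,k_C}[t_C]\,.
\end{multline*}
The power of $\hbar$ comes from \eqref{genus2}, and the range of $g$ from Lemma~\ref{finite}. This shows that $Z_{-\eps}$ has the form \eqref{top}. As $\mathcal{D}_{0,1}$ is empty, its series of type $(0,1)$ takes the value $t_1$ at $y_1$. So $W_{0,1}$ and $X_{0,1}$ are inverse to each other, and $P_{ij}=E_{ij}^{\eps}$. The other coefficients of $\hbar$ are \eqref{maineq} if $\eps=1$ and \eqref{dualeq} if $\eps=-1$. \qed

\subsection{Recursive evaluation}\label{S44}

Lemma~\ref{tutte} also evaluates the sums without listing the diagrams. Take $\eps=1$ and $n=1$, extend $\cB_1$ by linearity over $\C[\![w_1]\!]$, and set
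\[
R\psi=-\frac{\psi(w)-\psi(w_1)}{x(w)-x_1}\,,\qquad V=\T-x(w)=O(\hbar)\,.
\]
The series $R\psi$ is divisible by $w$, and $\psi=\psi(w_1)+(x_1-x)R\psi$. So Lemma~\ref{tutte} gives $\cB_1(\psi)=\bra\psi(w_1)+\cB_1(VR\psi)$, and therefore
\[
\sum_g\hbar^{2g}\,W_{g,1}(x_1)=\cB_1(w)=\sum_{l\geq0}\bra(VR)^lw\,\Big|_{w=w_1}\,.
\]
With $e=Rw=-1/x[w,w_1]$, the coefficient of $\hbar^2$ is
\[
W_{1,1}(x_1)=\Big(X_{1,1}\,e+(Y+\bb\partial_w)R(Y+\bb\partial_w)e+R\big(X_{0,2}(w,w_1)\,e+e[w,w_1,w_1]\big)\Big)\Big|_{w=w_1}\,.
\]
Expanding $e$ to third order in $w-w_1$ yields \eqref{oneone}.

\section{Free probability in several variables}\label{S5}

In this section $\beta\in\{1,2,4\}$. If $\beta=2$ we use only untwisted diagrams, with $\rho=1$, and all faces run through their intervals from left to right.

\subsection{Joint moments and free cumulants}

Consider words $u=s_1\cdots s_k$ in a finite alphabet, of length $|u|=k$, and let $\bar u$ be the reversed word. The Fock space now has a variable $p_u$ for each non-empty word up to rotation, and also up to reversal if $\beta\neq2$. Let $\J_u$ be the derivation such that $\J_up_v$ counts those of the $|v|$ rotations of $v$ that equal $u$. If $\beta\neq2$, this count is averaged over $v$ and $\bar v$. Free cumulants are numbers $\kappa_g(u_1,\dots,u_n)$, symmetric in the words and with the same invariances in each word. They are encoded in
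\[
Z^\vee=\exp\bigg(\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\sum_{u_1,\dots,u_n\neq\emptyset}\kappa_g(u_1,\dots,u_n)\prod_{i=1}^n\frac{p_{u_i}}{|u_i|}\bigg)\,.
\]

The powers of $z$ are replaced with words $v$. Let $\pi$ extract the coefficient of the empty word. Let $S_s$ delete the first letter if it is $s$, and give $0$ otherwise. For $\Phi$ in the Fock space, put
\begin{gather*}
\Lambda(v\Phi)=\sum_{u\neq\emptyset}uv\,\J_u\Phi+\sum_{v=v_1v_2,\ v_1\neq\emptyset}(p_{v_1}v_2+\bb\,\bar v_1v_2)\,\Phi\,,\\
\mathsf{M}_{s_1\cdots s_k}\Phi=\pi\,(1+\hbar\Lambda)S_{s_k}\cdots(1+\hbar\Lambda)S_{s_1}\,\Lambda\Phi\,.
\end{gather*}
The \emph{disconnected moments} are defined as $\bra\mathsf{M}_{u_n}\cdots\mathsf{M}_{u_1}Z^\vee$. For one letter, this is the master relation by Lemma~\ref{conj}. The next lemma justifies the definition in general.

Let $(A_s)$ be random self-adjoint matrices of size $N$ over $\mathbb{R}$, $\C$ or $\mathbb{H}$, with finite moments, whose joint law is invariant under conjugation by $O(N)$, $U(N)$ or $Sp(N)$. Over $\mathbb{H}$, $\Tr$ means the real part of the trace. Let $A'_s$ be the transpose of $A_s$ if $\beta=2$, and $A_s$ otherwise. For self-adjoint matrices $H_s$, write $H_u=H_{s_1}\cdots H_{s_k}$. By invariant theory \cite{Pro}, the formal Laplace transform $\mathbb{E}\exp(\theta N\sum_s\Tr A'_sH_s)$ is a series $Z_N^\vee$ in the variables $p_u=\theta^{1/2}\Tr H_u$, unique in any given degree when $N$ is large. It is multiplicative over independent invariant families, so their mixed free cumulants vanish.

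\begin{lemma}\label{matrix}
At $\hbar=\theta^{-1/2}N^{-1}$ we have $\mathbb{E}\prod_{i}(\theta^{1/2}\Tr A_{u_i})=\bra\mathsf{M}_{u_n}\cdots\mathsf{M}_{u_1}Z^\vee_N$. For $\beta=2$, our definition of moments agrees with the moment-cumulant relation of surfaced probability spaces in \cite{BCGLS}.
\end{lemma}

\begin{proof}
Let $(Q_a)$ be an orthonormal basis of the real space of self-adjoint matrices. In the standard basis one checks that, for any matrix $L$,
\[
\sum_aQ_aLQ_a=\theta\Tr(L)\,\mathbf{1}+(1-\theta)L^*\,,\qquad\sum_aQ_a\Tr(Q_aL)=\begin{cases}L&\text{if }\beta=2\,,\\\frac12(L+L^*)&\text{otherwise}\,.\end{cases}
\]
Let $\mathsf{A}_s=(\theta N)^{-1}\sum_aQ_a\partial_{s,a}$, where $\partial_{s,a}$ differentiates with respect to $H_s$ in the direction $Q_a$. Represent $v\Phi$ by the matrix-valued function $H_v\Phi$. Since $(1-\theta)/(\theta N)=\hbar\bb$, the two identities give
\[
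\mathsf{A}_s(H_v\Phi)=\hbar\sum_uH_{uv}\,\J_{su}\Phi+\sum_{v=v_1sv_2}\big(N^{-1}\Tr H_{v_1}+\hbar\bb\,H_{\bar v_1}\big)H_{v_2}\Phi\,,
\]
where empty words are allowed. Thus $\mathsf{A}_s$ acts as $S_s(1+\hbar\Lambda)$, while $N^{-1}\Tr$ acts as $\pi(1+\hbar\Lambda)$. Hence $\mathsf{M}_u$ acts as the constant-coefficient operator $\theta^{1/2}\Tr\mathsf{A}_{\bar u}$. This operator multiplies $\exp(\theta N\sum_s\Tr A'_sH_s)$ by $\theta^{1/2}\Tr A_u$, which proves the first claim.

Let $\beta=2$, and let $\gamma$ be the permutation of the positions of the letters whose cycles are $u_1,\dots,u_n$. Differentiating entry by entry gives, for any $\Phi$,
\[
\bra\mathsf{M}_{u_n}\cdots\mathsf{M}_{u_1}\Phi=\sum_\sigma\hbar^{|\gamma\sigma^{-1}|}\,\bra\prod_{v}\J_v\,\Phi\,.
\]
Here $\sigma$ runs over permutations of the positions, $v$ over the words read along the cycles of $\sigma$, and $|\cdot|$ is the colength. This holds for all large $N$, hence identically in $\hbar$. It is the disconnected form of the extended convolution with the zeta function.
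\end{proof}

\subsection{The non-commutative functional relations}

Let $\mathcal{X}$ be the algebra of power series in non-commuting indeterminates $X_s$, and let $m$ be one more indeterminate. A bar denotes the linear map that reverses monomials, and tensor products are completed. For $u=s_1\cdots s_k$, put $X_u=X_{s_1}\cdots X_{s_k}$ and $u\langle m\rangle=X_{s_1}mX_{s_2}m\cdots mX_{s_k}$. The cumulant series are
\[
K_{g,n}=\delta_{n,1}(\delta_{g,0}-\bb\,\delta_{g,1/2})\,m^{-1}+\sum_{u_1,\dots,u_n\neq\emptyset}\kappa_g(u_1,\dots,u_n)\;u_1\langle m\rangle\otimes\cdots\otimes u_n\langle m\rangle\,.
\]
Let $M\in\mathcal{X}$ be the unique solution of $K_{0,1}(M)=1$. This is the equation $M=1+\sum_u\kappa_0(u)\,u\langle M\rangle M$ of \cite[Lecture 16]{NiS}. If $\beta\neq2$, uniqueness gives $\bar M=M$.

Divided differences are replaced as follows. For an expression $q(m)$ and a new indeterminate $\eta$, write the part of $q(M+\eta)$ of degree $d-1$ in $\eta$ as $\sum q_1\eta q_2\cdots\eta q_d$, and put $\nabla_dq=\sum q_1\otimes\cdots\otimes q_d$. To \emph{write $q$ along} a sequence of $d$ directed intervals is to place $q_r$ on the $r$-th interval, or $\bar q_r$ if this interval is run from right to left. We have
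\[
\nabla_d\,m^{-1}=(-1)^{d-1}(M^{-1})^{\otimes d}\,,\qquad\nabla_d\,u\langle m\rangle=\sum_{u=v_1\cdots v_d,\ v_r\neq\emptyset}v_1\langle M\rangle\otimes\cdots\otimes v_d\langle M\rangle\,.
\]
By the invariances of $\kappa$, writing a tensor factor of $K_{h,k}$ along a face does not depend on the starting interval, nor on the direction if $\beta\neq2$.

Write $\nabla_2K_{0,1}=\sum k'\otimes k''$. Its constant term is $-1\otimes1$, so there is a unique $E=\sum e'\otimes e''\in\mathcal{X}^{\otimes2}$ such that
\begin{equation}\label{prop}
\sum k'e'\otimes e''k''=-1\otimes1\,.
\end{equation}
Let $\mathcal{E}\colon\mathcal{X}\to\mathcal{X}$ be the map $a\mapsto\sum e'ae''$.

\begin{definition}[Weights]
Let $\Gamma$ be a stuffed diagram. For each chord, place a copy of $E$, with $e'$ at the left end and $e''$ at the right end; use $\overline{e''}$ instead if the chord is twisted. For each cell $C$, write the $k_C$ tensor factors of $K_{h_C,k_C}$ along its faces. Multiplying what stands on each backbone from left to right defines $\mathrm{wt}(\Gamma)\in\mathcal{X}^{\otimes n}$.
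\end{definition}

\begin{theorem}\label{multi}
Let $\beta\in\{1,2,4\}$. The connected part of $\bra\mathsf{M}_{u_n}\cdots\mathsf{M}_{u_1}Z^\vee$ has the form $\sum_{g\in\frac12\mathbb{Z}_{\geq0}}\hbar^{2g-2+n}\varphi_g(u_1,\dots,u_n)$. We have $1+\sum_{u\neq\emptyset}\varphi_0(u)X_u=M$ and, for $(g,n)\neq(0,1)$,
\[
\sum_{u_1,\dots,u_n\neq\emptyset}\varphi_g(u_1,\dots,u_n)\,X_{u_1}\otimes\cdots\otimes X_{u_n}=\mathcal{E}^{\otimes n}\sum_{\Gamma\in\mathcal{D}_{g,n}}\rho(\Gamma)\,\mathrm{wt}(\Gamma)\,.
\]
\end{theorem}

\begin{proof}
We follow Section~\ref{S4} with $\eps=1$, $y=K_{0,1}$ and
\[
\hat\U=(1-\hbar\bb)\,m^{-1}+\hbar\sum_{u\neq\emptyset}u\langle m\rangle\,\hat\J_u\,.
\]
Then \eqref{wick} holds with $K_{h,k}$ in place of $U_{h,k}$. Define $\cA_j$ and $\cB_j$ as before, with $E$ on the chords, $\hat\U$ or $\hat\U-y$ written along the faces, and $\psi$ written along the root face $(I_1,\dots,I_d)$. They take values in $\mathcal{X}^{\otimes(n-j+1)}[\![\hbar]\!]$. The proof of Lemma~\ref{tutte}(i),(ii) gives
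\begin{equation}\label{nc12}
\cB_j(\Phi)=1\otimes\cA_{j+1}(\Phi)\,,\qquad\cB_j(m\Phi)=M\otimes\cA_{j+1}(\Phi)+(\mathcal{E}\otimes\mathrm{id})\,\cA_j(\Phi)\,.
\end{equation}

Identify a word $v=s_1\cdots s_k$ with $X_{s_1}m\cdots X_{s_k}m$. We claim that
\begin{equation}\label{nc3}
\cB_j(mv\Phi)=\cB_j\big((1+\hbar\hat\Lambda)\,v\Phi\big)\,.
\end{equation}
Put $\psi=mv\Phi$. The product rule now reads as follows: writing $q\tilde q$ along $(I_1,\dots,I_d)$ is the sum over $r$ of writing $q$ along $(I_1,\dots,I_r^-)$ and $\tilde q$ along $(I_r^+,\dots,I_d)$. Since $y(M)=1$, applying it to $(\hat\U-1)\psi$ gives the analogue of \eqref{leib}. In the last term, $k'$ stands just before the left end of the first chord. Its right end reads $e''k''$ if the chord is untwisted, and $\overline{k''}\;\overline{e''}=\overline{e''k''}$ if it is twisted. By \eqref{prop} these factors reduce to $-1$. So again $\cB_j((\hat\U-1)\psi)=\Sigma_1-\Sigma_2$, and we go through the three cases for $\Sigma_2$.

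Case (a) gives $\Sigma_1$, as before. In cases (b) and (c), the root face of $\Gamma$ passes a second time along the first chord, and this passage uses one occurrence of $m$ in $mv$. Such an occurrence corresponds to a factorisation $v=v_1v_2$. Explicitly $mv=q\,m\,v_2$, where $q=m\,v_1\langle m\rangle$, or $q=1$ if $v_1$ is empty. Note that $\bar q$ is the word $\bar v_1$.

In case (b), $q$ is written along $(I_r^-,\dots,I_1)$, against the direction of the root face of $\Gamma'$, and $v_2$ along $(I_r^+,\dots,I_d)$. As $\bar M=M$, the former is the same as writing $\bar v_1$ along $(I_1,\dots,I_r^-)$. By the product rule, these terms add up to $\hbar\bb\sum_{v=v_1v_2}\cB_j(\bar v_1v_2\Phi)$.

In case (c), $v_2$ is written along the root face of $\Gamma'$, and $q$ is written around $f$ from one half of $I$ to the other. Fix a direction around $f$ and sum over $I$. We get all the ways to assign distinct occurrences of $m$ in the cyclic word $q$ to the gaps between consecutive intervals of $f$, respecting the cyclic order. There are none if $v_1$ is empty. Choosing first the occurrence assigned to one fixed gap, we see that this amounts to writing $\sum_uu\langle m\rangle$ along $f$, where $u$ runs over the $|v_1|$ rotations of $v_1$. If $\beta\neq2$, the other direction replaces $v_1$ with $\bar v_1$, and each direction has weight $\hbar^2/2$. In all cases, what is written along $f$ is
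\[
\hbar^2\sum_u(\J_up_{v_1})\,u\langle m\rangle=[\hat\U,\hbar p_{v_1}]\,.
\]
Since $\bra p_{v_1}=0$, these terms add up to $\hbar\sum_{v=v_1v_2,\,v_1\neq\emptyset}\cB_j(p_{v_1}v_2\Phi)$.

Finally, $\hat\U\psi=(1-\hbar\bb)v\Phi+\hbar\sum_uuv\,\hat\J_u\Phi$, and the term $-\hbar\bb\,v\Phi$ cancels the term $v_1=\emptyset$ of case (b). This proves \eqref{nc3}.

Any series $\chi$ in words can be written $\chi=\pi\chi+\sum_sX_s\,m\,S_s\chi$. A left factor $X_s$ comes out of $\cB_j$ as left multiplication on the first tensor factor. Hence
\[
\cB_j(\chi)=1\otimes\cA_{j+1}(\pi\chi)+\sum_sX_s\,\cB_j\big((1+\hbar\hat\Lambda)S_s\chi\big)\,.
\]
The iteration converges because the degree in $X$ grows. Starting from \eqref{nc3} with $v=\emptyset$, it gives
\[
\cB_j(m\Phi)=1\otimes\cA_{j+1}(\Phi)+\sum_{u\neq\emptyset}X_u\otimes\cA_{j+1}(\hbar\hat{\mathsf{M}}_u\Phi)\,.
\]
Combining this with \eqref{nc12} for $j=1,\dots,n$, we find
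\[
\bra\Big(1-M+\hbar\sum_{u\neq\emptyset}X_u\mathsf{M}_u\Big)^{\otimes n}Z^\vee=\mathcal{E}^{\otimes n}\cA_1(1)\,.
\]
This is the analogue of \eqref{disc}. Taking connected parts as in Section~\ref{S43} concludes the proof.
\end{proof}

For example, take independent GOE matrices, so that $K_{0,1}=m^{-1}+\sum_sX_smX_s$ and all other cumulants vanish. The two diagrams of type $(\frac12,1)$ give
\[
\sum_{u\neq\emptyset}\varphi_{1/2}(u)X_u=\bb\,\mathcal{E}\Big(\sum_{u\neq\emptyset}u\langle M\rangle\,M\,u\langle M\rangle\Big)\,.
\]
The coefficients of $X_1X_2X_1X_2$ and $X_1^2X_2^2$ are $\bb$ and $2\bb$. As $\hbar\bb=1/N$, this agrees with Wick's theorem.

\section{Example: GOE + deterministic}\label{S6}

Let $\beta\in\{1,2,4\}$, and let $A$ have density proportional to $\exp(-\theta N\Tr A^2/(2\sigma^2))$. Its only non-zero free cumulant is $F^\vee_{0;2}=\sigma^2$. Let $B$ be deterministic and self-adjoint, with a spectral measure that stays the same along the sequence of sizes considered, and put $w(\xi)=N^{-1}\Tr(\xi-B)^{-1}$. Conjugating $B$ by an independent Haar matrix does not change the law of the spectrum of $A+B$. By Section~\ref{S22}, $A+B$ and $B$ thus have the same $X_{g,n}$ for $(g,n)\neq(0,1)$, while the function $\xi$ of $w$ is replaced with
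\[
x=\xi+\sigma^2w(\xi)\,.
\]

For $B$, all the $W_{g,n}$ except $W_{0,1}$ vanish. The relations of types $(\frac12,1)$ and $(0,2)$ then give, with primes denoting derivatives in $w$,
\[
X_{1/2,1}=\frac{\bb\,\xi''}{2\xi'}\,,\qquad X_{0,2}(w,w)=\frac{\xi'''}{6\xi'}-\frac{\xi''^2}{4\xi'^2}\,.
\]
We write \eqref{half} and \eqref{oneone} for $A+B$ and for $B$, and subtract. In terms of $q=\dd x/\dd\xi=1+\sigma^2\partial_\xi w$, the result for $A+B$ is
\[
W_{1/2,1}\,\dd x=\frac{\bb}2\,\dd\ln q\,,\qquad W_{1,1}\,\dd x=\frac{\sigma^2}{24}\,\dd\bigg[(1+3\bb^2)\frac{\partial_\xi^2q}{q^2}-(1+5\bb^2)\frac{(\partial_\xi q)^2}{q^3}\bigg]\,.
\]
At $\bb=0$ this is the GUE formula of \cite{BCGLS}. For the GOE we have $\bb^2=\frac12$ and $\hbar^2=2/N^2$, so that, coefficient by coefficient in $1/x$,
\[
\frac1N\,\mathbb{E}\Tr\frac1{x-A-B}=w+\frac1{2N}\,\partial_x\ln q+\frac{\sigma^2}{24N^2}\,\partial_x\bigg[\frac{5\,\partial_\xi^2q}{q^2}-\frac{7\,(\partial_\xi q)^2}{q^3}\bigg]+O(N^{-3})\,.
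\]
For $B=0$ and $\sigma=1$, this returns the classical value $2+5/N+5/N^2$ of the fourth moment.

\end{document}
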